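# A short proof of the Caviglia–Sammartano bound on syzygies of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caviglia and Sammartano proved that, among the finite subschemes of given length in a complete intersection of pure powers, one explicit monomial scheme maximizes every total Betti number. Their proof depends on a theorem of Mermin and Murai whose characteristic-free proof is long. We give a short proof over an arbitrary field, using only textbook facts about Betti numbers.

## 1. The theorem and what is new

Let $\Bbbk$ be any field and let $2\le e_1\le\dots\le e_n\le\infty$. With the convention $x_j^\infty=0$, put
$$A=\Bbbk[x_1,\dots,x_n],\qquad P=(x_1^{e_1},\dots,x_n^{e_n})\subseteq A,\qquad S=A[x_{n+1}],\qquad R=S/PS .$$

The *standard monomials* of a monomial ideal are the monomials outside it. Those of $P$ are called *box monomials*. Write $u_j$ for the exponent of $x_j$ in a monomial $u$. We use the degree-lexicographic order: $u<v$ if $\deg u<\deg v$, or if the degrees agree and $u_j<v_j$ at the first index where $u$ and $v$ differ.

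Let $C(d)\subseteq A$ be the monomial ideal whose standard monomials are the $d$ smallest box monomials. Modulo $P$, it is generated by some power $(x_1,\dots,x_n)^{p+1}$ and a lex segment of degree $p$. Thus $\mathfrak C(d)=C(d)R$ is the ideal of [CS, Definition 3.1].

**Theorem 1** (Caviglia–Sammartano [CS, Theorem 3.7]). *Let $I\in\operatorname{Hilb}^d(\operatorname{Proj}R)$; that is, $I\subseteq R$ is a saturated homogeneous ideal and $R/I$ has constant Hilbert polynomial $d$. Then*
$$\beta_i^S(R/I)\le\beta_i^S(R/\mathfrak C(d))\qquad\text{for all } i\ge0 .$$

### Previous work

When all $e_j$ are infinite, the theorem is due to Elias, Robbiano and Valla [ERV] for the number of generators, and to Valla [V] for all $i$. Caviglia and Murai [CM] extended that case to arbitrary Hilbert polynomials. The recent preprint [O] announces the lex-plus-powers conjecture in characteristic zero. It compares ideals with the same Hilbert function rather than the same length, and is not used here.

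The only proof of the full Theorem 1 that I know is that of [CS]. It has three parts.

1. A reduction to strongly stable ideals, quoted from Mermin and Murai [MM, Proposition 8.7]. Their characteristic-free argument occupies Sections 4–8 of [MM]. Shorter arguments are known, but they need primitive roots of unity and so exclude some characteristics ([MM, Section 3], [CK1, Lemma 4.2]).
2. A comparison of the slices of a strongly stable ideal with those of $\mathfrak C(d)$, proved by a separate simultaneous induction on two extremal properties [CS, Proposition 3.2].
3. An inductive estimate of the Betti numbers, in two cases.

### What is new

The contribution of this paper is a simpler proof of the same theorem.

- **Part 1 is replaced by a single filtration argument** (Lemma 3), valid in every characteristic. We cut by $x_n-x_j$ and filter by a general flag in $\Bbbk[t]/(t^{e_n}-1)$. No shifting, polarization or roots of unity are needed.
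- **Part 2 is deduced from the theorem itself in one variable fewer.** The last Betti number is a socle dimension. Together with one observation about the monomial order (Lemma 4), this gives the comparison.

Formula (1) below and the final estimate follow Caviglia–Kummini [CK2] and [CS], though only one case is now needed. Compression is a classical operation (see [CL], [MM]). The idea of exploiting the element $x_n^{e_n}-x_j^{e_n}\in P$ comes from [MM, Section 3]. No result of any of these papers is assumed.

## 2. Reduction to monomial ideals

We use the following standard facts about finitely generated graded modules over a polynomial ring $T$ in $r$ variables over $\Bbbk$ (see [E], [HH]).

- **(F1)** If $0\to M'\to M\to M''\to0$ is exact, then $\beta_i(M)\le\beta_i(M')+\beta_i(M'')$.
- **(F2)** If a nonzero linear form $z$ is a nonzerodivisor on $M$, then $\beta^T_i(M)=\beta_i^{T/(z)}(M/zM)$.
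- **(F3)** $\beta_r(M)$ is the dimension of the socle of $M$, by the Koszul complex.
- **(F4)** Passing to an initial ideal preserves the Hilbert function and does not decrease Betti numbers.

Write $|I|$ for the colength of an ideal $I$. We shall prove the following statement.

**Theorem 2.** *Suppose that $\Bbbk$ is infinite and all $e_j$ are finite. If $I\subseteq A$ is a monomial ideal with $P\subseteq I$ and $|I|=d$, then for all $i$*
$$\beta_i^A(I)\le\beta_i^A(C(d))\qquad\text{and}\qquad\beta_i^A(A/I)\le\beta_i^A(A/C(d)).$$

The two families of inequalities are equivalent. For $d>0$ we have $\beta_0(A/I)=1$ and $\beta_{i+1}(A/I)=\beta_i(I)$, and for $d=0$ we have $I=C(0)$.

*Proof that Theorem 2 implies Theorem 1.* We may assume $d>0$. Field extension preserves depth, Hilbert functions and Betti numbers, so we may assume that $\Bbbk$ is infinite.

A general linear form $z\in S$ is a nonzerodivisor on $R/I$ and involves $x_{n+1}$. So $A\cong S/(z)$, and $R/(I+zR)\cong A/I'$ with $P\subseteq I'$ and $|I'|=d$. An initial ideal $I''$ of $I'$ also contains $P$ and has colength $d$. By (F2) and (F4),
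$$\beta_i^S(R/I)\le\beta_i^A(A/I''),\qquad \beta_i^S(R/\mathfrak C(d))=\beta_i^A(A/C(d)).$$

Now replace all the infinite $e_j$ by one integer larger than $d$ and than the finite ones. A monomial ideal of colength $d$ contains every $x_j^d$. Hence $I''$ contains the new $P$, and $C(d)$ does not change. Theorem 2 applies. ∎

### Slices

From now on the hypotheses of Theorem 2 are in force. For $n\le1$ there is at most one monomial ideal of each colength, so assume $n\ge2$. Put
$$y=x_n,\qquad e=e_n,\qquad B=\Bbbk[x_1,\dots,x_{n-1}],\qquad \mathfrak m=(x_1,\dots,x_{n-1})\subseteq B .$$

Write $I=\bigoplus_{\ell\ge0}I_\ell\, y^\ell$. The *slices* $I_0\subseteq I_1\subseteq\cdots$ are monomial ideals of $B$ containing $P\cap B$. They satisfy $I_\ell=B$ for $\ell\ge e$ and $\sum_{\ell<e}|I_\ell|=|I|$. As a $B$-module, $I/yI\cong I_0\oplus\bigoplus_{\ell=1}^{e}I_\ell/I_{\ell-1}$. So (F2) gives
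$$\beta_i^A(I)=\beta_i^B(I_0)+\sum_{\ell=1}^{e-1}\beta_i^B(I_\ell/I_{\ell-1})+\beta_i^B(B/I_{e-1}).\tag{1}$$

Call $I$ *$y$-stable* if $\mathfrak mI_\ell\subseteq I_{\ell-1}$ for $1\le\ell<e$. In that case the middle modules in (1) are direct sums of copies of $\Bbbk$.

## 3. Compression

Fix $j<n$ and put $x=x_j$. The *string* of a monomial $w\in B$ is the sequence
$$w,\quad w\,(y/x),\quad\dots,\quad w\,(y/x)^s,\qquad\text{where } s=\min(e-1,\,w_j).$$
The strings partition the monomials of $A$ of $y$-degree less than $e$. Let $m(w)$ be the number of members of the string of $w$ that lie in $I$.

The *compression* of $I$ is the vector space $J$ spanned by $y^eA$ and the first $m(w)$ members of the string of each $w$. Thus $J=\bigoplus J_\ell\,y^\ell$, where $J_\ell=B$ for $\ell\ge e$ and
$$x^\ell J_\ell=\operatorname{span}\{w: m(w)>\ell\}\qquad(0\le\ell<e).\tag{2}$$

**Lemma 3.** *$J$ is an ideal containing $P$, we have $|J|=|I|$, and $\beta_i^A(I)\le\beta_i^A(J)$ for all $i$.*

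*Proof.* Put
$$z=y-x,\qquad g=\sum_{\ell=0}^{e-1}x^{e-1-\ell}y^\ell,\qquad f=zg=y^e-x^e .$$
Since $e_j\le e$, we have $f\in I$. We shall filter the $B$-module $I/zI$ so that the factors are the modules appearing in formula (1) for $J$.

*Step 1: an exact sequence.* Let $Q=\Bbbk[t]/(t^e-1)$, with $\deg t=0$. Let $\pi:A\to B\otimes_\Bbbk Q$ be the $B$-algebra map with $\pi(y)=xt$. It kills $f$ and is injective on $\bigoplus_{\ell<e}By^\ell$. Division by $f$, which is monic in $y$, shows that $\ker\pi=fA$ and that $I=fA\oplus\bigoplus_{\ell<e}I_\ell\,y^\ell$.

The map $\pi$ sends the member $w(y/x)^\ell$ of a string to $w\otimes t^\ell$, and $\pi(z)=x(t-1)$. Therefore
$$N:=\pi(I)=\bigoplus_w w\otimes U_w,\qquad N':=\pi(zI)=\bigoplus_w xw\otimes(t-1)U_w ,$$
where $U_w\subseteq Q$ is spanned by $m(w)$ of the basis elements $1,t,\dots,t^{e-1}$.

The kernel of the surjection $I/zI\to N/N'$ is
$$(fA+zI)/zI\;\cong\; A/(zI:f)\;=\;A/(I:g)\;\cong\;B/\big((I:g)\cap B\big).$$
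The last isomorphism holds because $z\in I:g$. For a monomial $h\in B$, the terms of $hg$ form the string of $hx^{e-1}$. So $hg\in I$ if and only if $m(hx^{e-1})=e$, that is, $h\in J_{e-1}$. Distinct strings are disjoint, so $(I:g)\cap B=J_{e-1}$. We obtain an exact sequence of $B$-modules
$$0\to B/J_{e-1}\to I/zI\to N/N'\to0.\tag{3}$$

*Step 2: a flag in $Q$.* Multiplication by $t$ permutes the basis of $Q$ cyclically. So, in every characteristic, the kernel of multiplication by $t-1$ is spanned by $1+t+\dots+t^{e-1}$. This element lies in $U_w$ only when $m(w)=e$. Hence
$$\dim\,(t-1)U_w=\min(m(w),\,e-1).$$

Choose a complete flag $Q=F_0\supset F_1\supset\dots\supset F_e=0$ as follows. Let $F_1=(t-1)Q$. This hyperplane contains every $(t-1)U_w$. It contains no power of $t$, and hence no nonzero $U_w$.

For $1\le\ell<e$, let $F_{\ell+1}$ be a hyperplane of $F_\ell$ containing none of the nonzero spaces of the form $U_w\cap F_\ell$ or $(t-1)U_w\cap F_\ell$. Such a hyperplane exists because $\Bbbk$ is infinite and there are at most $2^e$ different spaces $U_w$.

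Say that a subspace $U$ *drops at $\ell$* if $U\cap F_\ell\ne U\cap F_{\ell+1}$. Each drop lowers the dimension by exactly one. By construction, $U_w$ drops at $0,1,2,\dots$ until the intersection is zero, and $(t-1)U_w$ does the same at $1,2,\dots$. So for $0\le\ell<e$,
$$U_w\text{ drops at }\ell\iff \ell<m(w),\qquad\quad (t-1)U_w\text{ drops at }\ell\iff1\le\ell\le m(w).\tag{4}$$

*Step 3: the filtration.* For a $B$-submodule $M\subseteq B\otimes Q$, let $\operatorname{gr}_\ell M$ be the image of $M\cap(B\otimes F_\ell)$ in $B\otimes(F_\ell/F_{\ell+1})\cong B$. It is an ideal of $B$. If $M=\bigoplus_w w\otimes M_w$, then $\operatorname{gr}_\ell M$ is spanned by the $w$ for which $M_w$ drops at $\ell$. Putting $J_{-1}=0$, we get from (2) and (4)
$$\operatorname{gr}_\ell N=x^\ell J_\ell,\qquad \operatorname{gr}_\ell N'=x^\ell J_{\ell-1}\qquad(0\le\ell<e).$$

In particular each $J_\ell$ is an ideal, and $J_{\ell-1}\subseteq J_\ell$ because $N'\subseteq N$. So $J$ is an ideal. It contains $y^e$ and $I_0$, and hence $P$. It has as many standard monomials as $I$ in every string, so $|J|=|I|$.

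The images of the modules $N\cap(B\otimes F_\ell)$ filter $N/N'$, with factors $\operatorname{gr}_\ell N/\operatorname{gr}_\ell N'\cong J_\ell/J_{\ell-1}$. Identify $A/(z)$ with $B$. By (F2), (3) and (F1),
$$\beta_i^A(I)=\beta_i^B(I/zI)\le\beta_i^B(J_0)+\sum_{\ell=1}^{e-1}\beta_i^B(J_\ell/J_{\ell-1})+\beta_i^B(B/J_{e-1}).$$
By (1), the right side is $\beta_i^A(J)$. ∎

## 4. The induction

Let $C'(r)\subseteq B$ be the analogue of $C(r)$ for the exponents $e_1,\dots,e_{n-1}$. Multiplication by $y^\ell$ preserves the monomial order, so every slice of $C(d)$ has the form $C'(r)$.

The ideal $C(d)$ is $y$-stable. Indeed, let $h\in B$ be a monomial with $hy^\ell\in C(d)$, where $1\le\ell<e$, and let $j<n$. If $h\in P$, then $x_jhy^{\ell-1}\in P$. Otherwise $hy^\ell$ is a box monomial in $C(d)$, so the larger monomial $x_jhy^{\ell-1}$ also lies in $C(d)$.

We need one more property of the order.

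**Lemma 4.** *Let $v$ be a box monomial, and let $G$ be the monomial ideal whose standard monomials are the box monomials $\le v$. Then $G_\ell:\mathfrak m\subseteq G_{\ell+1}$ whenever $v_n\le\ell\le e-2$.*

*Proof.* Let $h\in B$ be a monomial outside $G_{\ell+1}$. Then $u=hy^{\ell+1}$ is a box monomial with $u\le v$ and $u_n>v_n$. Since $\deg u\le\deg v$, there is an index $k$ with $u_k<v_k$. Take the largest one. Then $k<n$, and $u'=ux_k/y$ is a box monomial satisfying
$$u'_j=u_j\ \ (j<k),\qquad u'_k\le v_k,\qquad u'_j\ge v_j\ \ (j>k).$$

Suppose that $u'>v$. Then $u$, $u'$ and $v$ have the same degree, and $u'_j>v_j$ at the first index $j$ where $u'$ and $v$ differ. We cannot have $j<k$, since $u\le v$. We cannot have $j=k$, since $u'_k\le v_k$. If $j>k$, then $v$ properly divides $u'$, which contradicts the equality of degrees.

So $u'=x_khy^\ell\le v$. Hence $x_kh\notin G_\ell$, and $h\notin G_\ell:\mathfrak m$. ∎

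*Proof of Theorem 2.* We use induction on $n$, so assume the theorem for $B$.

*Step 1: we may assume that $I$ is $y$-stable.* If it is not, then for some $j<n$ there is a string in which a member outside $I$ precedes a member of $I$. Compression with $x=x_j$ then strictly increases the sum of the $y$-degrees of the standard monomials. This sum is at most $d(e-1)$, so finitely many compressions lead to a $y$-stable ideal. By Lemma 3, we may replace $I$ by that ideal.

Put $C=C(d)$, and put $a_\ell=|I_\ell|$ and $c_\ell=|C_\ell|$ for $0\le \ell<e$. Both sequences have sum $d$.

*Step 2: $a_0\le c_0$ and $a_{e-1}\ge c_{e-1}$.* Let $L\subseteq B$ be a monomial ideal containing $P\cap B$. By (F3),
$$|L:\mathfrak m|=|L|-\beta^B_{n-1}(B/L).$$
So the induction hypothesis gives $|L:\mathfrak m|\ge|C'(|L|):\mathfrak m|$. Since the ideals $C'(r)$ decrease as $r$ grows,
$$|L|\ge r\quad\Longrightarrow\quad|L:\mathfrak m|\ge|C'(r):\mathfrak m|.\tag{5}$$

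We claim that *if $a_p>c_p$, then $a_\ell\ge c_\ell$ for all $p\le\ell<e$.* Since $c_p<a_p\le e_1\cdots e_{n-1}$, the ideal $C$ contains a box monomial of $y$-degree $p$. Let $v$ be the smallest one, and define $G$ as in Lemma 4. Then $G=C(d')$ for some $d'>d$. Hence $G\subseteq C$, and $G_\ell=C'(|G_\ell|)$ for every $\ell$.

By the choice of $v$, we have $|G_p|=c_p+1\le a_p$. If $p\le\ell\le e-2$ and $a_\ell\ge|G_\ell|$, then
$$a_{\ell+1}\;\ge\;|I_\ell:\mathfrak m|\;\ge\;|G_\ell:\mathfrak m|\;\ge\;|G_{\ell+1}|,$$
by $y$-stability, (5) and Lemma 4 respectively. So $a_\ell\ge|G_\ell|\ge c_\ell$ for all $p\le\ell<e$, as claimed.

The sequence $(a_\ell-c_\ell)$ thus has sum zero and has no negative term after a positive term. Its first term is therefore $\le0$, and its last term is $\ge0$.

*Step 3: the estimate.* Fix $i$, let $\kappa=\beta_i^B(\Bbbk)$, and define
$$\varphi(r)=\beta_i^B(C'(r))+\kappa r,\qquad\psi(r)=\beta_i^B(B/C'(r))-\kappa r .$$
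Applying (F1) to the exact sequences
$$0\to C'(r+1)\to C'(r)\to\Bbbk\to0,\qquad 0\to\Bbbk\to B/C'(r+1)\to B/C'(r)\to0$$
shows that $\varphi$ is nondecreasing and $\psi$ is nonincreasing.

Since $I$ is $y$-stable, the middle sum in (1) equals $\kappa(a_0-a_{e-1})$. Likewise, for $C$ it equals $\kappa(c_0-c_{e-1})$. Therefore
$$\begin{aligned}
\beta_i^A(I)&=\beta_i^B(I_0)+\kappa(a_0-a_{e-1})+\beta_i^B(B/I_{e-1})\\
&\le\varphi(a_0)+\psi(a_{e-1})&&\text{by the induction hypothesis}\\
&\le\varphi(c_0)+\psi(c_{e-1})&&\text{by Step 2}\\
&=\beta_i^A(C)&&\text{by (1).}
\end{aligned}$$
This proves Theorem 2, and with it Theorem 1. ∎
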